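# Symmetry classes and spectral fluctuations for rhombus billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the unsmoothed spectra of the symmetry classes of a rhombus billiard. For almost every angle, the fluctuating parts of all their staircases agree in the mean to within $k^{1/3+\eta}$, although each is at least of size $k^{1/2}$. Some Diophantine condition is necessary for this. For rational angles the classes fall into exactly two groups, distinguished by an explicit sign. Suitably merged rational spectra also interlace at every energy, with an explicit rank. Among the rational examples of Grémaud and Jain, this rank is one precisely where semi-Poisson spacings were observed. All the results are proved, without the diagonal approximation.

PACS numbers: 05.45.Mt, 03.65.Sq

---

Level statistics separate integrable systems, with Poisson spectra, from chaotic ones, which follow random matrix theory. Polygons fit neither description [1]. For rhombi of half-angle $\theta$, Grémaud and Jain [2] found numerically that the statistics can depend on the symmetry class. At $\theta=3\pi/10$ the class $(--)$, odd in both diagonals, follows the semi-Poisson law $4se^{-2s}$ of Ref. [3], while the even class $(++)$ does not. At $3\pi/8$ both follow it. At two irrational angles the classes could not be told apart. The explanation was left open.

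Biswas [4] traced effects of this kind to sign changes that split families of periodic orbits. Later studies have been numerical [5] or have used the diagonal approximation [6]. Rigorous trace formulae [7] treat orbits of bounded length, so they describe a spectrum smoothed over a number of levels proportional to the wavenumber $k$. We know of no published theorem that compares the fluctuations of the unsmoothed staircases for irrational rhombi.

In this Letter we first give a method for such a comparison. We then treat rational rhombi (Theorems 1 and 2) and irrational ones (Theorem 3, the main result). The method is an approximate transplantation of eigenfunctions, which multiplies each plane-wave component by a sign depending on its direction.

Let $T$ be a quarter of the rhombus, with angle $\theta$ at $A$, angle $\pi/2-\theta$ at $B$, and the right angle at the centre $C$. Its sides are $e_1=AC$, $e_2=BC$ and $e_3=AB$, with $|e_3|=1$. For $\epsilon\in\{\pm1\}^3$, let $H_\epsilon=-\Delta$ on $T$, with the Neumann condition on $e_i$ if $\epsilon_i=1$ and the Dirichlet condition otherwise. The four classes of the Dirichlet rhombus have $\epsilon_3=-1$, and we label them $(\epsilon_1\epsilon_2)$. Let $N_\epsilon(k)$ count the eigenvalues $k_j^2\le k^2$, and put

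$$
F_\epsilon(k)=N_\epsilon(k)-\frac{|T|}{4\pi}k^2-\frac{k}{4\pi}\sum_i\epsilon_i|e_i|,\qquad 
\langle F\rangle_K=\frac1K\int_K^{2K}|F(k)|\,dk .
$$

Let $\sigma_i$ be the reflection of the circle of directions associated with $e_i$. Throughout, $\eta>0$ is arbitrarily small, $K$ is large, and "negligible" means $O(K^{-N})$ for every $N$.

**Proposition 1.** *Put $\tau_i=\epsilon_i\epsilon_i'$. Let $s$ be a $\pm1$-valued function of the direction with at most $J$ jumps. Suppose that*

$$
s\circ\sigma_i=\tau_i s \tag{1}
$$

*holds for $i=1,2$, and holds for $i=3$ except at directions within $\delta$ of being parallel to $e_3$. Assume $1\le J\le K$, and either $\delta=0$ or $\max(J^{-1},K^{-1/2})\le\delta\le1$. Then*

$$
\langle F_\epsilon-F_{\epsilon'}\rangle_K\le C(T,\eta)\,K^{\eta}\,(J+K\delta^2).
$$

Thus each jump costs about one level. A failure of (1) near grazing incidence costs only the number $K\delta^2$ of grazing modes.

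*Proof.* Write $X\prec Y$ for $X\le C_\eta K^{c\eta}Y$, with $c$ an absolute constant. Let $H=H_\epsilon$ and $H'=H_{\epsilon'}$, with orthonormal eigenfunctions $u_j$ and $u'_m$. Let $D=-i\nabla$, and let $\|\cdot\|_1$ be the trace norm.

We use the Birman–Solomyak bound [8]. If $f$ and $g$ are bounded by one and supported in parallel rectangles $p_1\times p_2$ and $q_1\times q_2$, then

$$
\|f(x)g(D)\|_1\le C(p_1q_1+1)(p_2q_2+1). \tag{2}
$$

We also use $\sum_{k_j\le 8K}|u_j(x)|^2=O(K^2)$, uniformly in $x$, which follows from the heat kernel bound.

*(i) The transplantation.* Let $\delta_0=\delta$, or $\delta_0=1$ if $\delta=0$. For $0\le l\le L$ put $\delta_l=2^{-l}\delta_0$ and $d_l=K^{-1+\eta}/\delta_l$, where $\delta_L\asymp K^{-1+2\eta}$. Let $s_l$ be $s$ convolved with a fixed smooth even probability density rescaled to $[-\delta_l,\delta_l]$, and set $s_{-1}=0$. Take a smooth $\chi$, with $0\le\chi\le1$, equal to one on $[1/4,4]$ and supported in $[1/8,8]$. Define

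$$
m_l(\xi)=(s_l-s_{l-1})(\arg\xi)\,\chi(|\xi|/K),\qquad m_l^\flat=\tfrac12(m_l-\tau_3\,m_l\circ\sigma_3).
$$

Both symbols are supported in $O(J)$ sectors of aperture $\delta_l$. The symbol $m_l$ satisfies (1) for $i=1,2$, and $m_l-m_l^\flat$ satisfies it for $i=3$. If $\delta=0$ then $m_l^\flat=0$. Otherwise $m_l^\flat$ is supported in an $O(K)\times O(K\delta)$ rectangle whose long side is parallel to $e_3$.

Derivatives of order $j$ of these symbols are $O((K\delta_l)^{-j})$, so their kernels are negligible beyond distance $d_l/2$. Cut the kernels off radially within distance $d_l$, and call the results $\Phi_l$ and $\Phi_l^\flat$. This preserves their symmetries and changes the operators below negligibly.

Let $Eu$ be the extension of $u$ to the three mirror images of $T$, with signs $\epsilon_i$, and by zero elsewhere. We need two smooth cutoffs, each varying on its natural scale:

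- $\zeta_l$ is a function of the distance to the nearest vertex, equal to zero up to $C_0d_l$ and to one beyond $2C_0d_l$.
- $\omega$ is a function of the distance to the line of $e_3$, equal to one up to $d_0/2$ and to zero beyond $d_0$.

Choose $C_0$ so large that a disc of radius $d_l$ centred in $\operatorname{supp}\zeta_l$ meets at most one side, and that $\zeta_l\omega$ vanishes near $e_1$ and $e_2$. Set

$$
Su=\sum_l\zeta_l\left(\Phi_l*Eu-\omega\,\Phi_l^\flat*Eu\right)\quad\text{on }T .
$$

The function $Su$ is smooth and vanishes near the vertices. Near $e_i$ it has parity $\tau_i\epsilon_i=\epsilon'_i$. Hence it lies in the domain of $H'$. Also $\|S\|\prec1$.

*(ii) $S$ almost intertwines.* Convolution commutes with $\Delta$, so

$$
V:=H'S-SH=-\sum_l\left([\Delta,\zeta_l]\,\Phi_l*-[\Delta,\zeta_l\omega]\,\Phi_l^\flat*\right)E .
$$

For a disc $Q$ of radius $O(d_l)$, applying (2) to each sector gives

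$$
\|1_Q\,m_l(D)\|_1\prec JKd_l, \tag{3}
$$

and the same holds for $m_l^\flat$.

The terms of $V$ in which only $\zeta_l$ is differentiated live on three such discs and carry a factor $O(K/d_l)$. They contribute $\prec JK^2$.

The remaining terms live in an $O(1)\times d_0$ strip along $e_3$. A derivative of $\omega$ or $\zeta_l$ costs $O(K\delta)$, and so does a normal derivative of $\Phi_l^\flat$. These terms therefore carry a factor $O(K^2\delta^2)$, and by (2) they contribute $\prec K^3\delta^2$. Thus

$$
\|V\|_1\prec K^2(J+K\delta^2). \tag{4}
$$

*(iii) $S$ is almost unitary.* Write $X\simeq Y$ if $X-Y$ is an operator of trace norm $\prec JK$ plus one of negligible norm. Put $m=\sum_l m_l$.

The $O(d_l)$-neighbourhood of $\partial T$ is covered by $O(1/d_l)$ discs as in (3). Outside it, the $l$-th term of $S$ acts as $m_l(D)$. Hence $S\simeq1_Tm(D)1_T$ and $1_Tm(D)1_{T^c}\simeq0$.

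The real symbol $m$ satisfies $m^2=\chi^2(|\xi|/K)$ outside $O(J)$ sectors of aperture $\delta_L$. By (2), both $S^*S$ and $SS^*$ are therefore $\simeq1_T\chi^2(|D|/K)1_T$.

By finite propagation speed, this operator differs negligibly from $\chi^2(\sqrt H/K)$, except for the compressions of the two to a boundary layer of width $K^{-1+\eta}$. Both compressions are positive with diagonal $O(K^2)$, so their trace norms are $\prec K$. The same holds for $H'$. Consequently

$$
\sum_{K/4\le k_j\le4K}\left|\|Su_j\|^2-1\right|+\sum_{K/4\le k'_m\le4K}\left|\|S^*u'_m\|^2-1\right|\prec JK. \tag{5}
$$

*(iv) Comparison of the spectra.* Let $f$ be supported in $[K/2,3K]$, with $|f|,|f'|\le1$. Put $S_{mj}=\langle Su_j,u'_m\rangle$, so that $V_{mj}=(k_m'^2-k_j^2)S_{mj}$. By (5),

$$
\sum_jf(k_j)-\sum_mf(k'_m)=\sum_{j,m}\left(f(k_j)-f(k'_m)\right)|S_{mj}|^2
$$

up to an error $\prec JK$. The terms with both wavenumbers in $[K/4,4K]$ are bounded by

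$$
\frac CK\sum\operatorname{sgn}(k'_m-k_j)\,\overline{S_{mj}}\,V_{mj}\le\frac{C\log K}{K}\,\|S\|\,\|V\|_1 .
$$

Here we used that triangular truncation of an $N\times N$ matrix increases its norm by a factor $O(\log N)$ [9].

In every other nonzero term $|k_m'^2-k_j^2|\ge cK^2$, so those terms total at most $CK^{-4}\|V\|_1^2$. Using (4) and $J+K\delta^2\le2K$, we obtain

$$
\Big|\sum_jf(k_j)-\sum_mf(k'_m)\Big|\prec K(J+K\delta^2). \tag{6}
$$

*(v) The smooth part.* For small $|t|$, the diagonal of the kernel of $\cos(t\sqrt H)$ is locally that of a plane, a half-plane or a wedge. Subtract the area and edge terms from its trace. What remains at each vertex is an even distribution in $t$, homogeneous of degree zero by dilation, and hence a constant.

Let $\rho$ be an even Schwartz function of integral one whose Fourier transform is supported in this range of $t$. Then $N_\epsilon*\rho$ equals the two Weyl terms up to $O(1)$. So $F_\epsilon=N_\epsilon-N_\epsilon*\rho+O(1)$, and likewise for $\epsilon'$.

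Let $\Theta$ be the Heaviside function, and let $\phi$ be supported in $[K,2K]$ with $|\phi|\le1$. Then

$$
\int\phi\,(N_\epsilon-N_\epsilon*\rho)\,dk=\sum_jf(k_j),\qquad f(x)=\int\phi(k)\,(\Theta-\Theta*\rho)(k-x)\,dk .
$$

The function $\Theta-\Theta*\rho$ decreases rapidly and has bounded variation. So $f$ and $f'$ are $O(1)$, and $f$ decreases rapidly away from $[K,2K]$. Apply (6) and take the supremum over $\phi$. ∎

For lower bounds we need the leading term of the trace formula. It is familiar [1,7], and we include a proof that allows any diffraction on the edge of a family. A *band* $\gamma$ is a maximal oriented family of parallel periodic orbits, possibly repeated, that avoid the vertices and have an even number of reflections. Let $|\gamma|$ be its length and $A_\gamma>0$ the area it covers, counted with multiplicity over one primitive period. Let $\epsilon(\gamma)$ be the product of the $\epsilon_i$ over its reflections.

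**Lemma 2.** *For $\beta\in C_c^\infty(1,2)$ and fixed $\ell>0$,*

$$
\operatorname{Tr}\left[\beta(\sqrt{H_\epsilon}/K)\,e^{i\ell\sqrt{H_\epsilon}}\right]=\frac{c_\beta K^{3/2}}{\sqrt\ell}\sum_{|\gamma|=\ell}\epsilon(\gamma)A_\gamma+O(K^{1+\eta}), \tag{7}
$$

*where $c_\beta=(2\pi)^{-3/2}e^{i\pi/4}\int\beta(u)\sqrt u\,du$.*

*Proof.* Put $d=K^{-1/2+\eta/2}$ and $d'=K^{-1/2+\eta/4}$. Take packets $K^{1/2}w(K^{1/2}(y-x))e^{i\xi\cdot y}$, with $w$ smooth, radial, compactly supported and of unit norm. Fold them into $T$ with the signs $\epsilon_i$.

Integrate their projectors with the measure $dx\,d\xi/(2\pi)^2$, over all $\xi$ and all $x\in T$ farther than $d$ from the vertices. The result is multiplication by a function with values in $[0,1]$, equal to one outside three discs of radius $2d$. So the trace is the integral of the expectation values, up to $O(K^2d^2)=O(K^{1+\eta})$. Only $|\xi|\asymp K$ matters, since the packets are quasimodes. We may therefore discard any set of $(x,\arg\xi)$ of measure $O(d^2)$.

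Call $(x,\arg\xi)$ *good* if it lies on an orbit segment of length $\ell$ that stays farther than $d$ from the vertices. Otherwise, either $x$ is near a vertex, or the unfolded orbit passes within $d$ of two distinct unfolded vertices. Only finitely many unfoldings have bounded length, so the points that are not good have measure $O(d^2)$.

For a good point, split the propagator between the two arguments of the scalar product. One packet then moves to each end of the segment. A free packet is negligible outside a moving disc of radius $O(d')$. When cut off and folded, it solves the wave equation in $T$ with negligible source and negligible error in the initial data. By the energy estimate it is the true evolution.

The overlap is thus negligible unless the two ends of the segment agree to $O(d')$ in position and direction. Consider the isometry that unfolds such a segment.

- A nontrivial rotation is impossible.
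- A reflection or glide reflection confines $(x,\arg\xi)$ to a set of measure $O(d^2)$.
- A translation by $v$ requires $|v|=\ell$. The nearby orbit in the exact direction of $v$ then closes, so $x$ lies in a band $\gamma$.

Conversely, points of a band farther than $2d$ from its edges, with direction within $O(d')$ of the band, are good. Integrating the free overlap over $\xi$ gives the free kernel at displacement $v$. Each band therefore contributes

$$
\frac{\epsilon(\gamma)A_\gamma}{2\pi}\int\beta(k/K)\,e^{i\ell k}J_0(\ell k)\,k\,dk .
$$

The asymptotic form of $J_0$ gives (7). ∎

After an integration by parts, the left side of (7) is $O(K\langle F_\epsilon\rangle_K+1)$. Hence $\langle F_\epsilon\rangle_K\ge cK^{1/2}$ as soon as the sum in (7) is nonzero for one $\ell$. The same argument applies to $F_\epsilon-F_{\epsilon'}$ and the difference of the two sums.

We now turn to rational rhombi. Write $2\theta=a\pi/n$ in lowest terms, put $b=n-a$, and define

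$$
\iota(\epsilon)=\epsilon_1^{\,b}\,\epsilon_2^{\,a}\,\epsilon_3^{\,n}.
$$

**Theorem 1.** *If $\iota(\epsilon)\ne\iota(\epsilon')$, then $\langle F_\epsilon-F_{\epsilon'}\rangle_K\ge cK^{1/2}$ for some $c>0$. If $\iota(\epsilon)=\iota(\epsilon')$, then $\langle F_\epsilon-F_{\epsilon'}\rangle_K=O(K^\eta)$.*

*Proof.* Let $G$ be the group generated by the $\sigma_i$. The element $\sigma_1\sigma_2$ is a central involution, and $\sigma_1\sigma_3$ is a rotation by $\pm2\theta$. For irrational $\theta/\pi$ the group is $D_\infty\times\mathbb Z_2$, and every assignment $\sigma_i\mapsto\tau_i$ is a character. In the rational case there is one further relation, $(\sigma_1\sigma_3)^n=(\sigma_1\sigma_2)^a$. So $\tau$ is a character exactly when $\iota(\tau)=1$.

If the two signs agree, $\tau=\epsilon\epsilon'$ is a character. Put $s=\tau(g)$ on the image under $g\in G$ of a fundamental arc. Proposition 1 then applies with $\delta=0$ and $J=O(1)$.

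Now let $\iota(\epsilon)=1$ and $\iota(\epsilon')=-1$. The reflections along a band multiply to the identity of $G$, so $\epsilon(\gamma)=1$ for every band. The difference of the sums in (7) has no negative terms. It remains to find one band with $\epsilon'(\gamma)=-1$.

Let $Y$ be the $n$-fold cyclic cover of the double of $T$, totally branched at $A$ and $B$. It is a flat sphere with cone angles $a\pi$ at $A$, $b\pi$ at $B$, and $\pi$ at each of the $n$ copies of $C$.

Suppose that a simple closed geodesic, avoiding these points, separates $A$ from $B$. By Gauss–Bonnet, $a$ copies of $C$ lie on the side of $A$, and $b$ on the side of $B$. The total numbers of crossings of the copies of $e_1,e_2,e_3$ are then congruent to $b,a,n$ modulo two. The geodesic therefore projects to a band with $\epsilon'(\gamma)=\iota(\epsilon')=-1$. To construct it, we may assume $a\le b$.

- If $a=1$, a copy of $e_1$ joins two cone points of angle $\pi$. Nearby parallel geodesics close up around it.
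- If $a=2$, then $n$ is odd, and $Y$ is a regular $n$-gon centred at $A$ with each side folded at its midpoint. The diagonals parallel to one side cut it into strips, and $A$ lies in the interior of one strip. Two chords of that strip, near its top and bottom and symmetric about its midline, form the geodesic.
- If $a\ge3$, Apisa [10] proved that the $GL(2,\mathbb R)$-orbit of $Y$ is dense in the stratum $\mathcal Q(a-2,b-2,-1^n)$. This stratum contains a surface with a separating cylinder. To build one, divide the two ends of a flat cylinder into $a$ and $b$ equal arcs, and fold each arc at its midpoint. Having such a cylinder is an open and $GL(2,\mathbb R)$-invariant condition, so $Y$ has one. ∎

The four classes of a rational rhombus thus form two pairs, the partner of $\epsilon$ being

$$
\epsilon^*=\left((-1)^a\epsilon_1,\ (-1)^b\epsilon_2,\ \epsilon_3\right).
$$

In particular, $(++)$ and $(--)$ fluctuate together exactly when $n$ is even. This separates $3\pi/8$ from $3\pi/10$ and $\pi/3$, as observed in Ref. [2]. At $7\pi/18$ the two staircases differ, although their spacing distributions looked alike there.

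At the scale of single spacings there is an exact relation, obtained by merging each spectrum with that of the opposite boundary conditions. The proof uses the Cauchy–Riemann factorization of the Laplacian, which has been used for other spectral comparisons in Refs. [11,12]. Define

$$
r=\#\{0<i<a:\ (-1)^i=\epsilon_1\epsilon_3\}+\#\{0<i<b:\ (-1)^i=\epsilon_2\epsilon_3\}.
$$

**Theorem 2.** *For all $k\ge0$, the function $\Xi=N_\epsilon+N_{-\epsilon}-N_{\epsilon^*}-N_{-\epsilon^*}$ takes its values in one fixed set of $r+1$ consecutive integers. Its mean with respect to the energy $k^2$ is*

$$
\frac14\left(\frac na\,\epsilon_1\epsilon_3\,1_{a\text{ odd}}+\frac nb\,\epsilon_2\epsilon_3\,1_{b\text{ odd}}+\epsilon_1\epsilon_2\,1_{n\text{ odd}}\right). \tag{8}
$$

*Proof.* At a vertex $v$ of angle $\alpha_v$, let $\mu_v$ be the product of the two adjacent signs $\epsilon_i$. On the double of $T$, take the flat line bundle $\mathcal L_0$ with monodromies $\mu_v$. Splitting by the reflection shows that its Friedrichs Laplacian has counting function $N_\epsilon+N_{-\epsilon}$.

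Let $\mathcal L_j$ be $\mathcal L_0$ twisted by $(dz)^j$, and let $M_j$ be the counting function of its Friedrichs Laplacian. In polar coordinates $(t,\vartheta)$ at $v$, its sections have angular modes $e^{i\nu\vartheta}$ with $\nu\in\Lambda_v-j$. Here $\Lambda_v=(\pi/\alpha_v)\mathbb Z$ if $\mu_v=1$, and $\Lambda_v=(\pi/\alpha_v)(\mathbb Z+\frac12)$ otherwise.

Passing from $j=0$ to $j=n$ multiplies the monodromies at $A,B,C$ by $(-1)^a,(-1)^b,(-1)^n$. Therefore $\Xi=M_0-M_n$.

Consider $P=2\partial_z:H^1(\mathcal L_j)\to L^2(\mathcal L_{j+1})$. Integration by parts gives $\|2\partial_zu\|=\|2\partial_{\bar z}u\|=\|\nabla u\|$ on $H^1$. So $P^*P$ has counting function $M_j$, and that of $PP^*$ differs from it by a constant, the index of $P$.

The domain of $P^*$ consists of the sections $u\in L^2$ with $\partial_{\bar z}u\in L^2$. On the mode $f(t)e^{i\nu\vartheta}$, the operator $2\partial_{\bar z}$ acts as $f'-\nu f/t$. By Hardy's inequality, such a section is an $H^1$ section plus cut-off terms $t^\nu e^{i\nu\vartheta}$ with $-1<\nu<0$.

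The form of $PP^*$ thus extends the Friedrichs form on $\mathcal L_{j+1}$ by $r_j=\sum_v\#(\Lambda_v\cap(j,j+1))$ dimensions. By the min–max principle, $M_j-M_{j+1}$ stays in a fixed set of $r_j+1$ consecutive integers.

Now sum over $0\le j<n$. The set $\Lambda_C$ consists of integers. The points of $\Lambda_A$ in $(0,n)$ are the numbers $ni/a$ with $0<i<a$ and $(-1)^i=\mu_A$, and none of them is an integer. The same holds at $B$, so $\sum r_j=r$.

A corner with equal boundary conditions contributes $c(\alpha)=(\pi^2-\alpha^2)/24\pi\alpha$ to the constant term of the heat trace. A mixed corner contributes $c(2\alpha)-c(\alpha)$ [13]. Changing $\mu_v$ from $1$ to $-1$ therefore lowers the constant for the pair $\pm\epsilon$ by $\pi/8\alpha_v$. The area and perimeter terms cancel in $\Xi$, so its Abel mean is (8). Since $\Xi$ is bounded, Karamata's theorem gives the ordinary mean. ∎

For the rational examples of Ref. [2] the ranks are as follows. "Intermediate" means between the semi-Poisson law and the orthogonal ensemble.

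| $\theta$ | $r$ for $(--)$ | reported in [2] | $r$ for $(++)$ | reported in [2] |
|---|---|---|---|---|
| $\pi/3$ | 0 | integrable | 1 | semi-Poisson |
| $3\pi/8$ | 1 | semi-Poisson | 1 | semi-Poisson |
| $3\pi/10$ | 1 | semi-Poisson | 2 | intermediate |
| $7\pi/18$ | 3 | intermediate | 4 | intermediate |

When $r=1$, the two merged spectra alternate level by level, with coincidences allowed. By (8), the two kinds of gap have mean lengths in the ratio $1:2$ at $3\pi/8$ and $3\pi/10$, and $1:1$ at $\pi/3$. The match between $r=1$ and the semi-Poisson law is an observation, not a theorem.

For irrational angles the group $G$ is dense, and no piecewise constant $s$ can satisfy (1) exactly for a nontrivial $\tau$. However, every orbit of $G$ comes close to grazing the hypotenuse, and it can be cut there at little cost. Such bottlenecks were used by Cipra, Hanson and Kolan [14] to construct periodic orbits.

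**Theorem 3.** *Let $\theta/\pi$ be irrational. Then $\langle F_\epsilon\rangle_K\ge cK^{1/2}$ for every $\epsilon$. If moreover $\operatorname{dist}(q\theta/\pi,\mathbb Z)\ge c'q^{-\kappa}$ for all integers $q\ge1$, then for all $\epsilon$ and $\epsilon'$*

$$
\langle F_\epsilon-F_{\epsilon'}\rangle_K=O\!\left(K^{\kappa/(\kappa+2)+\eta}\right). \tag{9}
$$

*In particular, the bound is $O(K^{1/3+\eta})$ for almost every $\theta$, and whenever $\theta/\pi$ is an algebraic irrational.*

*Proof.* Every $\epsilon$ is now a character of $G$, so all bands have sign $+1$. Bands exist: an orbit leaving $e_3$ perpendicularly near the foot of the altitude hits both legs and returns perpendicularly. Lemma 2 gives the lower bound.

For (9), let $W$ be the set of directions within $\delta$ of being parallel to $e_3$. Join each direction $\varphi$ to $\sigma_1\varphi$ and to $\sigma_2\varphi$. Join it also to $\sigma_3\varphi$, unless $\varphi\in W$. Modulo $\pi$, a connected component is a path on which $\sigma_1$ and $\sigma_3$ alternate, and two steps rotate the direction by $2\theta$.

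Let $q$ be the first continued fraction denominator of $2\theta/\pi$ that exceeds $2\pi/\delta$. The Diophantine condition, applied to the preceding denominator, gives $q=O(\delta^{-\kappa})$. Any $q$ consecutive iterates of the rotation meet $W$. Hence the group elements obtained along paths within a component have word length at most $C_1q$.

Call $\varphi$ *exceptional* if a nontrivial element of word length at most $3C_1q$ fixes it, or if an element of at most that length maps it to $0$ or to an endpoint of $W$. There are only $O(q)$ such elements, because $G=D_\infty\times\mathbb Z_2$. So there are $O(q)$ exceptional directions.

For any other $\varphi$, take the point of its component with the least argument in $[0,2\pi)$. It is reached within the component by a unique element $g_\varphi$. Put $s(\varphi)=\tau(g_\varphi)$, where $\tau=\epsilon\epsilon'$.

The element $g_\varphi$ is locally constant away from the exceptional directions, so $s$ has $O(\delta^{-\kappa})$ jumps. If $\varphi$ is joined to $\sigma_i\varphi$, then $g_{\sigma_i\varphi}=g_\varphi\sigma_i$, which gives (1). Proposition 1 now yields

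$$
\langle F_\epsilon-F_{\epsilon'}\rangle_K\le CK^\eta\left(\delta^{-\kappa}+K\delta^2\right).
$$

The choice $\delta=K^{-1/(\kappa+2)}$ proves (9). Every $\kappa>1$ is admissible for almost all $\theta$, and for algebraic irrationals $\theta/\pi$ by Roth's theorem. ∎

The theorem covers the angle $(\sqrt5-1)\pi/4$ of Ref. [2]. The exponent $1/3$ also holds for their other irrational angle, $\theta=1$, if one grants the recently announced result that $\pi$ has irrationality exponent two [15].

For these angles, consider the centred number of levels in a window $[k,k+\lambda]$, with $k$ uniform in $[K,2K]$ and $0<\lambda\le K$. Divide it by any normalization larger than $K^{1/3+\eta}$. By (9), all classes then have the same limit laws. The four classes also add coherently: the remainder for the whole rhombus equals $4F_\epsilon$, up to a mean error $O(K^{1/3+\eta})$.

The Diophantine hypothesis cannot be dropped. Let $h(K)\to\infty$ arbitrarily slowly. For fixed $K$, the quantity $\langle F_{(++)}-F_{(--)}\rangle_K$ is continuous in $\theta$. For each $M$, the set of angles at which it exceeds $MK^{1/2}/h(K)$ for some $K>M$ is therefore open. By Theorem 1, this set contains every rational angle with odd $n$, so it is dense. By Baire's theorem, a residual set of irrational angles satisfies

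$$
\limsup_{K\to\infty}\ h(K)\,K^{-1/2}\,\langle F_{(++)}-F_{(--)}\rangle_K=\infty .
$$

In summary, the boundary dependence seen in Ref. [2] has an arithmetic counterpart that can be proved. A rational rhombus has exactly two patterns of spectral fluctuation, and its merged spectra interlace with rank $r$. A typical irrational rhombus has only one pattern: near the $j$-th level, its classes agree on average to within about $j^{1/6}$ levels, while each fluctuates by at least a constant times $j^{1/4}$. We have not derived the nearest-neighbour distribution of a single class, and we do not claim that the exponent $1/3$ is optimal.

---

[1] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[2] B. Grémaud and S. R. Jain, *Spacing distributions for rhombus billiards*, arXiv:chao-dyn/9807022.

[3] E. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **59**, R1315 (1999).

[4] D. Biswas, *Effect of boundary conditions on fluctuations measures*, arXiv:chao-dyn/9804012.

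[5] T. Gorin, arXiv:nlin/0011034; Č. Lozej, G. Casati and T. Prosen, arXiv:2110.04168; Č. Lozej and E. Bogomolny, arXiv:2405.05783.

[6] E. Bogomolny, O. Giraud and C. Schmit, Commun. Math. Phys. **222**, 327 (2001).

[7] L. Hillairet, J. Funct. Anal. **226**, 48 (2005); G. A. Ford, A. Hassell and L. Hillairet, J. Spectr. Theory **8**, 605 (2018).

[8] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Theorem 4.5. Bound (2) follows by rescaling each coordinate.

[9] S. Kwapień and A. Pełczyński, Studia Math. **34**, 43 (1970).

[10] P. Apisa, *Billiards in right triangles and orbit closures in genus zero strata*, arXiv:2110.07540, Theorem 1.4 and its detailed form for right triangles.

[11] L. Hillairet and A. Kokotov, arXiv:1511.04774; A. Kokotov and D. Korikov, arXiv:2402.12529.

[12] J. Rohleder, arXiv:2306.12922, for the related vector-field comparison of Dirichlet and Neumann eigenvalues.

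[13] M. Nursultanov, J. Rowlett and D. Sher, *The heat kernel on curvilinear polygonal domains in surfaces*, arXiv:1905.00259.

[14] B. Cipra, R. M. Hanson and A. Kolan, Phys. Rev. E **52**, 2066 (1995).

[15] OpenAI, *The irrationality exponent of π is 2*, preprint (September 2026).
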